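\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\F}{\mathbf{F}_q}
\newcommand{\FF}{\mathbf{F}_{q^2}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\wid}{\mathrm{wd}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{Primary: 11E25, 11E12. Secondary: 11E20, 11T06}

\title[Representation numbers of definite quaternary forms]{Representation Numbers of Definite Quaternary Quadratic Forms over $\F[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for odd $q>13$, every definite quadratic form over $\F[t]$ is determined up to equivalence by its representation numbers. The main case is rank four, where the corresponding statement over $\Z$ is false. For forms whose discriminants have degree at most $m$, where $m\ge1$, only polynomials of degree at most $3m-2$ are needed. For ternary forms, and for orders in definite quaternion algebras, we need no condition on the odd number $q$.
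\end{abstract}

\maketitle

\section{Introduction}

Can a definite quadratic form over $\F[t]$, with $q$ odd, be recovered from the number of times it represents each polynomial? Such a form has rank at most four. Forms with the same representation numbers are called \emph{isospectral}.

Over $\Z$ the answer depends on the rank. Schiemann showed that isospectral definite ternary forms are equivalent \cite{Sch97} and that quaternary ones need not be \cite{Sch90}. Conway and Sloane \cite{CS} found a four-parameter family of isospectral quaternary pairs, whose inequivalence was proved by Cervi\~no and Hein \cite{CH}.

Over $\F[t]$, Bureau and Morales \cite{BM1} proved that binary forms are already determined by their representation sets when $q>3$, and that ternary forms are not. In \cite{BM2} they proved that isospectral ternary forms are equivalent, assuming, when the successive minima alternate in parity, that $q$ is large in terms of these minima. (The abstract of the earlier thesis \cite{B} announces the ternary result without this condition.) We know of no previous general result in rank four.

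Our main result is that nothing like the Conway--Sloane pairs exists over $\F[t]$ for $q>13$. \emph{Two definite forms whose discriminants have degree at most $m$, where $m\ge1$, are equivalent as soon as their representation numbers agree up to degree $3m-2$} (Theorem \ref{main}). In rank at most three this holds for every odd $q$. In rank four it also holds for $7\le q\le13$, except possibly when the successive minima form two equal pairs. We leave that case open, as well as rank four for $q=3,5$.

We start as in \cite{BM2}. Composing a form with a linear functional $\lambda$ on $\F[t]$ gives quadratic forms over $\F$, and the representation numbers determine the square classes of their determinants. These determinants are polynomials in $\lambda$ of unbounded degree. We observe that their degree in each direction $(1,z,z^2,\ldots)$ is at most the rank, and that this is enough to recover them from their values over $\F$ (Proposition \ref{tau}). If the successive minima are distinct, the determinants give back the form (Proposition \ref{simple}). A repeated minimum leaves an ambiguity, which comes from conjugating a factor of a polynomial over $\FF$. We remove it using the dual lattice and points on curves of genus at most two, in the spirit of the use of Hasse's bound in \cite{BM1}.

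In the last section we deduce that, for every odd $q$, an order in a definite quaternion algebra over $\F(t)$ is determined by its number of elements of each norm (Corollary \ref{orders}).

\section{Notation and terminology}

We fix the following symbols.

\begin{itemize}
\item[$A$, $K$ :] The ring $\F[t]$, with $q$ odd, and its field of fractions.
\item[$K_\infty$ :] The completion $\F((1/t))$.
\item[$\bar c$ :] The conjugate of $c\in\FF$. We put $\N(c)=c\bar c$ and $\Tr(c)=c+\bar c$.
\item[$\chi$, $\eta$ :] The quadratic characters of $\F$ and $\FF$, so that $\eta=\chi\circ\N$.
\item[$\delta$, $\kappa$ :] A non-square of $\F$, and an unspecified element of $\FF$ of norm $1$.
\end{itemize}

Conjugation acts on polynomials and rational functions through their coefficients. We call $F$ \emph{real} if $\bar F=F$, and \emph{semireal} if it is a constant multiple of a real function. By Hilbert's Theorem 90 the latter means $\bar F=\kappa F$. For $c\in\FF^\times$, the quotient $\bar c/c$ has the form $\kappa^2$ if and only if $\eta(c)=1$.

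A \emph{lattice} is a free $A$-module $L$ of rank $n$ with a quadratic form $Q:L\to K$. We write $Q(x)=B(x,x)$ with $B$ symmetric and bilinear, and call $L$ \emph{integral} if $Q(L)\subset A$. All lattices will be \emph{definite}, that is, anisotropic over $K_\infty$. Objects attached to a second lattice $L'$ carry a prime. We say that $L$ and $L'$ are \emph{isospectral up to degree $j$} if they represent each $f\in K$ with $\deg f\le j$ equally often. To \emph{rescale} is to multiply $Q$ and $Q'$ by the same monic polynomial.

By \cite{D,G}, $L$ has a \emph{reduced} basis $e_1,\ldots,e_n$. This means that the \emph{successive minima} $\mu_i=\deg Q(e_i)$ are non-decreasing and that $\deg B(e_i,e_l)<\mu_i$ for $i<l$. We fix such a basis. The space $K_\infty L$ is isometric to the diagonal form made of the leading terms of the $Q(e_i)$, and
\begin{equation}\label{E:deg}
\deg Q\Big(\sum x_ie_i\Big)=\max_i\,(2\deg x_i+\mu_i)\qquad(x_i\in K_\infty).
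\end{equation}
Define $\F$-vector spaces
\[
L_j=\{x\in L:\deg Q(x)\le j\},\qquad
U_j=\bigoplus_{\mu_i=j}\F e_i,\qquad V_j=\bigoplus_{\mu_i>j}\F e_i .
\]
The vectors $t^ae_i$ with $a\ge0$ and $2a+\mu_i\le j$ form the \emph{standard basis} of $L_j$. We have
\begin{equation}\label{E:cross}
\deg B(x,y)<j\qquad(x\in V_j+L_{j-1},\ y\in L_j).
\end{equation}
The coefficient of $t^j$ in $Q$ is an anisotropic form $h_j$ on $L_j/L_{j-1}$. Thus at most two minima have a given parity, and each minimum is \emph{simple} or \emph{double}. The \emph{type} of $L$ is the list of these multiplicities. For instance, type $(1,2,1)$ means $\mu_1<\mu_2=\mu_3<\mu_4$.

The dual basis, in reverse order, is a reduced basis of the dual lattice $L^\sharp$, with minima $-\mu_n,\ldots,-\mu_1$ \cite[Lemma 4]{G}. If $M=Ae_1+\cdots+Ae_r$ and $\mu_r<\mu_{r+1}$, we identify $L/M$ with the orthogonal projection of $L$ to $(KM)^\perp$. The images of $e_{r+1},\ldots,e_n$ form a reduced basis of $L/M$, with the same leading terms, while their projections to $KM$ have coordinates of negative degree. The dual of $L/M$ is the sublattice of $L^\sharp$ spanned by $L^\sharp_{-\mu_{r+1}}$.

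\section{Successive minima, discriminant and dual lattice}

This section follows \cite[\S\S3--6]{BM2}, where Lemma \ref{gauss} is derived from a theorem of Carlitz. We give proofs because we need arbitrary rank and a bound on the degree. Fix a non-trivial additive character $\psi_0$ of $\F$. For $\xi\in K_\infty$, let $\psi(\xi)$ be the value of $\psi_0$ on the coefficient of $t^{-1}$ in $\xi$.

\begin{lem}\label{gauss}
Let $L$ and $L'$ be isospectral up to degree $j$. For $i\le j$ and every $\F$-linear map $\lambda:K\to\F$, the forms $\lambda Q|_{L_i}$ and $\lambda Q'|_{L'_i}$ are isometric. In particular $h_i\simeq h'_i$, and $L$, $L'$ have the same minima $\le j$.
\end{lem}

\begin{proof}
The two spaces have the same cardinality and the same Gauss sum $\sum_x\psi_0(\lambda Q(x))$. A quadratic Gauss sum is non-zero, and together with the dimension it determines the rank of the form and the square class of the determinant of its non-degenerate part. For the last assertion, take for $\lambda$ the coefficient of $t^i$, and note that $\dim U_i=\dim h_i-\dim h_{i-2}$.
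\end{proof}

\begin{prop}\label{dual}
Let $L$ and $L'$ be integral, with discriminants $D,D'$ of degree at most $m$, where $m\ge1$. Suppose that they are isospectral up to degree $3m-2$. Then they have the same rank and minima, $D'\in\F^\times D$, and $L^\sharp$, ${L'}^\sharp$ are isospectral up to degree $-\mu_1$.
\end{prop}

\begin{proof}
All minima lie between $0$ and $m$. By Lemma \ref{gauss} they coincide, and $W=K_\infty L$ is isometric to $K_\infty L'$.

Let $p$ be irreducible, and let $g$ be the highest power of $p$ dividing $D$ or $D'$. By \eqref{E:deg}, $L_{3m-2}$ maps onto $L/gL$. The mean of $\psi(Q(x)/g)$ over $L_{3m-2}$ therefore has squared absolute value
\[
[L\cap gL^\sharp:gL]/[L:gL]=q^{v_p(D)\deg p-n\deg g}.
\]
Hence $v_p(D)=v_p(D')$.

The values of $Q$ on $L^\sharp$ lie in $D^{-1}A$. By Fourier inversion it suffices to show that
\[
\Theta(\zeta)=\sum_{y\in L^\sharp_{-\mu_1}}\psi(\zeta Q(y))
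\]
is the same for both lattices whenever $\nu=\deg\zeta<m$. If $\nu\le\mu_1-2$, all terms are $1$ and the sum depends only on the minima. Otherwise put $\xi=-1/\zeta$ and $j=2\nu-\mu_1$, so that $\nu\le j+1$ and $j\le2m-2$.

Let $W_j=\{x\in W:\deg Q(x)\le j\}$. For the pairing $\psi(2B(x,y))$, the annihilators of $L$ and $W_j$ are $L^\sharp$ and $W_{-j-3}$. We have
\[
\int_{W_j}\psi\big(\xi Q(x)+2B(x,y)\big)\,dx
=\psi(\zeta Q(y))\int_{W_j+y/\xi}\psi(\xi Q(x))\,dx .
\]
The group $\xi^{-1}W_{-j-3}$ lies in $W_j$, and $\psi(\xi Q)$ is trivial on it. Translation by this group shows that the last integral vanishes unless $y/\xi\in W_j$, that is, unless $y\in W_{-\mu_1}$. Poisson summation now gives
\[
\sum_{x\in L_j}\psi(\xi Q(x))=\frac{\Theta(\zeta)}{\mathrm{vol}(W/L)}\int_{W_j}\psi(\xi Q(x))\,dx .
\]
The factor multiplying $\Theta(\zeta)$ is a positive multiple of a Gauss sum, so it is non-zero. It depends only on $\xi$, $W$ and the minima.
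\end{proof}

\section{The determinant polynomials}

From now on $L$ and $L'$ are integral, and duals are rescaled when necessary. Let $\lambda=(\lambda_0,\lambda_1,\ldots)$ be indeterminates, and write $\lambda(\sum f_it^i)=\sum f_i\lambda_i$. A \emph{rational point} is a specialization of $\lambda$ with coordinates in $\F$. The specialization $\eps_z=(1,z,z^2,\ldots)$ is evaluation at $z$.

Let $F$ be a polynomial in $\lambda$ over $\overline{\mathbf F}_q$. Its \emph{width} $\wid F$ is the degree in $s$ of $F(\lambda+s\eps_z)$, where $z$ is an indeterminate. (A bound on the width is the dual form of the relation $e(z)^{k+1}=0$ studied by Feigin and Stoyanovsky \cite{FS}. We use none of their results.) The restriction of $F$ \emph{to $\Sigma_\ell$} is $F(s_1\eps_{z_1}+\cdots+s_\ell\eps_{z_\ell})$, where the $s_i$ and $z_i$ are indeterminates.

\begin{lem}\label{width}
\begin{enumerate}
\item $\wid FG=\wid F+\wid G$.
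\item If vectors $x_a$ lie in an $r$-dimensional quadratic space over $\FF(t)$ and the $B(x_a,x_b)$ are polynomials, then $\det(\lambda B(x_a,x_b))$ has width at most $r$.
\item For a fixed vector $\eps$, the coefficients of the powers of $\alpha$ in $F(\lambda+\alpha\eps)$ have width at most $\wid F$.
\item The degree of $F$ in its last variable is at most $\wid F$. In particular, non-constant polynomials have positive width.
\item If $\deg F\le\ell$ and $F$ vanishes on $\Sigma_\ell$, then $F=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (3) are immediate. Part (2) holds because the Gram matrix has rank at most $r$ at $t=z$. For (4), if $\lambda_i$ is the last variable, replace $s$ by $sz^{-i}$ and set $1/z=0$. For (5), a monomial in the restriction of $F$ to any $\Sigma_a$ involves at most $\ell$ of the $s_i$, so all these restrictions vanish. The $\eps_z$ span the space of any finite set of coordinates, so $F=0$.
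\end{proof}

\begin{lem}\label{points}
A non-zero polynomial of width less than $q$ is non-zero at some rational point.
\end{lem}

\begin{proof}
We use a Kronecker substitution. Suppose that $F$ involves only $\lambda_0,\ldots,\lambda_{a-1}$. Let $z$ generate $\mathbf F_{q^a}$ over $\F$ and put $z_i=z^{q^i}$. By Vandermonde's determinant, $G(s_0,\ldots,s_{a-1})=F(\sum s_i\eps_{z_i})$ is non-zero. It has degree less than $q$ in each variable. By uniqueness of expansions in base $q$, the polynomial $G(s,s^q,\ldots,s^{q^{a-1}})$ is non-zero, of degree less than $q^a$. It is therefore non-zero at some $s\in\mathbf F_{q^a}$. The corresponding point $\sum s^{q^i}\eps_{z_i}$ is rational.
\end{proof}

Let $\tau_j(\lambda)$ be the determinant of $\lambda Q$ in the standard basis of $L_j$, divided by the product of the leading coefficients of $Q(x)$ for $x$ in this basis. We put $\tau_j=1$ if $L_j=0$. By \eqref{E:cross}, $\tau_j/\tau_{j-1}$ is a monic polynomial in $\lambda_j$, of degree $\dim h_j\le2$, over $\F(\lambda_0,\ldots,\lambda_{j-1})$.

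We say that $L$ and $L'$ \emph{agree up to degree $j$} if they are isospectral up to degree $j$ and $\tau_i=\tau'_i$ for all $i\le j$. This condition involves only $L_j$ and $L'_j$.

\begin{prop}\label{tau}
Suppose that $L$ and $L'$ have the same minima and the same discriminant up to $\F^\times$, and are isospectral up to degree $\mu_n$. If $n=4$, assume $q\ge7$. Then they agree up to degree $\mu_n$.
\end{prop}

\begin{proof}
Let $j\le\mu_n$ and assume that $\tau_i=\tau'_i$ for $i<j$. We claim that $\tau_{j-1}$ and $\tau_j-\tau'_j$ have width at most $n-1$. This follows from Lemma \ref{width}(2), except for the difference when $j=\mu_n$. In that case use the basis of $L_j\otimes\F(z)$ formed by $e_1,\ldots,e_n$ and the vectors $(t-z)x$, with $x$ in the standard basis of $L_{j-2}$. It shows that the coefficient of $s^n$ in $\tau_j(\lambda+s\eps_z)$ is $D(z)\tau_{j-2}(\lambda^z)$, where $D$ is the discriminant made monic and $\lambda^z(f)=\lambda((t-z)^2f)$. This coefficient is the same for $L'$, which proves the claim.

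By Lemma \ref{gauss}, $\chi(\tau_j)=\chi(\tau'_j)$ at every rational point. If $q=3$, this says that $\tau_j-\tau'_j$ vanishes there, and Lemma \ref{points} applies.

Let $q\ge5$. Two monic polynomials $f,g\in\F[\alpha]$ of degree at most $2$ with $\chi\circ f=\chi\circ g$ are equal, because $f^{(q-1)/2}-g^{(q-1)/2}$ has degree less than $q$ and vanishes on $\F$. Hence $\tau_{j-1}(\tau_j-\tau'_j)$ vanishes at all rational points. Its width is at most $2n-2<q$, so it is zero.
\end{proof}

\section{Simple minima}

Over the field $\F(\lambda)$, the form $\lambda B$ is non-degenerate on $L_j$. Let $\ip xy_j$ be the value of $\lambda B$ on the components of $x$ and $y$ orthogonal to $L_j$. For $j<\mu_1$ this is $\lambda B(x,y)$. Let $S_j$ be the form induced by $\ip{\,}{\,}_{j-1}$ on $L_j/L_{j-1}$. Then $S_j-\lambda_jh_j$ involves only $\lambda_0,\ldots,\lambda_{j-1}$, and
\begin{equation}\label{E:char}
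\det(h_j^{-1}S_j)=\tau_j/\tau_{j-1}.
\end{equation}

For $x\in V_j$, let $s_x$ be the linear form $\ip x{\cdot}_{j-1}$ on $L_j/L_{j-1}$. By \eqref{E:cross}, both $s_x$ and $\ip xx_{j-1}-\lambda Q(x)$ involve only $\lambda_0,\ldots,\lambda_{j-1}$. We have
\begin{equation}\label{E:rec}
\ip xx_j=\ip xx_{j-1}-\Pi_j(x),\qquad
\Pi_j(x)=S_j^{-1}(s_x)=\frac{h_j^{-1}(s_x)}{\lambda_j}+O(\lambda_j^{-2}),
\end{equation}
where $S_j^{-1}$ and $h_j^{-1}$ are the dual quadratic forms. A \emph{$j$-isometry} is a linear isomorphism between subspaces of $V_j$ and $V'_j$ that preserves $\ip{\,}{\,}_j$.

\begin{lem}\label{descent}
A $j$-isometry preserves $\ip{\,}{\,}_i$ and $\Pi_i$ for all $i\le j$. In particular it preserves $Q$.
\end{lem}

\begin{proof}
By \eqref{E:rec}, $\ip xx_{j-1}$ is the polynomial part of $\ip xx_j$ as a rational function of $\lambda_j$.
\end{proof}

\begin{lem}\label{step}
Suppose that $L$ and $L'$ agree up to degree $j$, that $U_j=\F e$ and $U'_j=\F e'$, and that $\varphi:V_j\to V'_j$ is a $j$-isometry. If $\dim h_j=2$, suppose also that $\varphi$ extends to an isometry $\Phi$ between the sublattices obtained by omitting $e$ and $e'$ from the reduced bases. Then $\varphi$ extends to a $(j-1)$-isometry $V_{j-1}\to V'_{j-1}$.
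\end{lem}

\begin{proof}
Suppose $\dim h_j=2$. Choose $g$ in the domain of $\Phi$ with $\deg Q(g)=j$. Then $\{g,e\}$ and $\{\Phi g,e'\}$ are orthogonal bases for $h_j\simeq h'_j$, so we can scale $e'$ to have $h'_j(e')=h_j(e)$. The map $\Phi$ carries $L_{j-1}$ onto $L'_{j-1}$, so it preserves $\ip{\,}{\,}_{j-1}$. By \eqref{E:char} and Lemma \ref{descent}, the quantities
\[
\frac{\ip gg_{j-1}}{h_j(g)}+\frac{\ip ee_{j-1}}{h_j(e)}
\qquad\text{and}\qquad
\frac{\ip xg_{j-1}^2}{h_j(g)}+\frac{\ip xe_{j-1}^2}{h_j(e)}\quad(x\in V_j)
\]
equal their counterparts for $L'$. Cancelling the terms in $g$ gives $\ip ee_{j-1}=\ip{e'}{e'}_{j-1}$ and $\ip xe_{j-1}=\pm\ip{\varphi x}{e'}_{j-1}$. One sign works for all $x$, since $V_j$ is not a union of two proper subspaces. Send $e$ to $\pm e'$ accordingly. If $\dim h_j=1$, the proof is the same without the terms in $g$.
\end{proof}

\begin{prop}\label{simple}
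Suppose that $L$ and $L'$ agree up to degree $j$ and that their minima $\le j$ are simple. Then every $j$-isometry $V_j\to V'_j$ extends to an isometry $L\to L'$.
\end{prop}

\begin{proof}
We use induction on the rank and, for a given rank, on $j$. The case $j<\mu_1$ is trivial. If $U_j=0$, pass to $j-1$ by Lemma \ref{descent}. Otherwise pass to $j-1$ by Lemma \ref{step}, where $\Phi$ is supplied by the statement in rank $n-1$ and degree $j-1$.
\end{proof}

\section{The binary and ternary cases}

Let $L$ and $L'$ agree up to degree $j$, and let $j$ be a double minimum, so that $L_j=L_{j-1}\oplus U_j$. A \emph{coordinate} on $U_j$ is an isometry $u:(U_j,h_j)\to(\FF,\N)$. It is unique up to $u\mapsto\kappa u$ and $u\mapsto\kappa\bar u$. Let $u_0\in U_j\otimes\FF$ be the vector at which the linear forms $u,\bar u$ take the values $1,0$. Then $\deg Q(u_0)<j$, and
\[
S_j=T\,u\bar u+Zu^2+\bar Z\bar u^2,\qquad Z=\ip{u_0}{u_0}_{j-1},
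\]
where $T-\lambda_j$ and $Z$ do not involve $\lambda_j$. Put $P=\tau_{j-1}Z$. Up to a constant, $P$ is the determinant of $\lambda Q$ on the span of $L_{j-1}$ and $u_0$. By \eqref{E:char} we have $\tau_j/\tau_{j-1}=T^2-4Z\bar Z$, whence
\begin{equation}\label{E:norm}
T=T',\qquad P\bar P=P'\bar P'.
\end{equation}
A change of coordinate replaces $P$ by $\kappa^2P$ or $\kappa^2\bar P$. We say that $U_j$ and $U'_j$ \emph{match} if there are coordinates for which $P=P'$. These give a $(j-1)$-isometry $U_j\to U'_j$.

\begin{lem}\label{bottom}
If $j=\mu_1$, then $U_j$ and $U'_j$ match.
\end{lem}

\begin{proof}
Here $S_j=\lambda Q$, and $Q(U_j)=Q'(U'_j)$. Choose the coordinates so that $Q$ and $Q'$ take the same value at $u=1$. Then \eqref{E:norm} shows that $Z$ and $Z'$ have the same trace and norm. Thus $Z'=Z$ or $Z'=\bar Z$.
\end{proof}

Suppose now that $P=P'$ and that $\varphi:V_j\to V'_j$ is a $j$-isometry. We regard
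\[
\sigma=\tau_{j-1}\ip x{u_0}_{j-1},\qquad\sigma'=\tau_{j-1}\ip{\varphi x}{u'_0}_{j-1}
\]
as polynomials in $\lambda$ and in the coordinates of $x\in V_j$.

\begin{lem}\label{double}
We have $\sigma\bar\sigma=\sigma'\bar\sigma'$. The map $\varphi$ extends to a $(j-1)$-isometry $V_{j-1}\to V'_{j-1}$, except possibly in the following cases:
\begin{enumerate}
\item $P=0$, and $\sigma'$ is not a constant multiple of $\sigma$ or $\bar\sigma$;
\item $P$ is not semireal, $\sigma'\ne\pm\sigma$, and $\bar P{\sigma'}^2=P\bar\sigma^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\varphi$ preserves
\[
\tau_{j-1}^2\Pi_j(x)=\frac{\bar Z\sigma^2+Z\bar\sigma^2-T\sigma\bar\sigma}{Z\bar Z-T^2/4}.
\]
Only $T$ involves $\lambda_j$, so $\N(\sigma)=\N(\sigma')$ and $\Tr(\bar P\sigma^2)=\Tr(\bar P{\sigma'}^2)$. Hence $\bar P{\sigma'}^2$ equals $\bar P\sigma^2$ or $P\bar\sigma^2$. It suffices to find a change of coordinate on $U'_j$ that fixes $P'$ and makes $\sigma'=\sigma$. This is possible if $\sigma'=\pm\sigma$, and also if $P=0$ and we are not in case (1). Outside case (2), the only other possibility is that $P\ne0$ is semireal and $\sigma'=\kappa\bar\sigma$, with $\kappa^2=P/\bar P$. Then the substitution $u\mapsto\bar\kappa\bar u$ works.
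\end{proof}

\begin{lem}\label{last}
Suppose that $j=\mu_1$ and that there is a $j$-isometry $V_j\to V'_j$. Then $L\simeq L'$, or else $n=4$ and both lattices can be identified with $\FF[t]^2$ so that
\begin{equation}\label{E:exc}
Q(w,x)=a\N(w+\nu x)+\Delta(x),\qquad Q'(w,x)=a\N(w+\bar\nu x)+\Delta(x).
\end{equation}
Here $a\in A$ is monic, $\nu\in\FF(t)$ is not semireal, and $\Delta$ is the form on $L/AU_j$. The spaces $U_j,U'_j$ consist of the constant vectors $(w,0)$, and $V_j,V'_j$ of the constant vectors $(0,x)$.
\end{lem}

\begin{proof}
Apply Lemmas \ref{bottom} and \ref{double}. A $(j-1)$-isometry $V_{j-1}\to V'_{j-1}$ extends $A$-linearly to an isometry. Case (2) cannot occur, since for a linear form $P$ that is not semireal, $P/\bar P$ is not a square.

In case (1) the bilinear polynomial $\sigma$ is reducible, and neither factor is semireal. Write $\sigma=\lambda(b)y(x)$. After a change of coordinate on $U'_j$ we have $\sigma'=\lambda(\bar b)y(x)$. The map $\bar y:V_j\to\FF$ is bijective, and we use it to identify $V_j$, hence also $V'_j$, with $\FF$. Then $Q=a\N(w)+2\Tr(b\bar xw)+Q(0,x)$, and $Q'$ is obtained by replacing $b$ with $\bar b$. Take $\nu=2\bar b/a$.
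\end{proof}

\begin{thm}\label{ternary}
Let $L$ and $L'$ have rank $n\le3$ and agree up to degree $\mu_n$. If their type is not $(1,2)$, then $L\simeq L'$.
\end{thm}

\begin{proof}
If the minima are simple, apply Proposition \ref{simple} with $j=\mu_n$. For type $(2)$ use Lemma \ref{bottom}. For type $(2,1)$ we have $\dim h_{\mu_3}=1$, and Lemmas \ref{step}, \ref{descent} and \ref{last} apply in turn.
\end{proof}

The dual of a lattice of type $(1,2)$ has type $(2,1)$, so this theorem will cover all ternary forms.

\section{Higher double minima}

In this section $L$ and $L'$ agree up to degree $j$, where $j$ is a double minimum. We assume that there are $r=1$ or $2$ smaller minima, all equal to $\mu_1$. Let $M=AU_{\mu_1}$ and $\ell=(j-\mu_1+1)/2$. Then $\ell$ is a positive integer, and $L_{j-1}$ consists of the vectors of $M$ whose coordinates have degree less than $\ell$. The polynomial $P$ is homogeneous of degree $r\ell+1$ and has width at most $r+1$.

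\begin{lem}\label{sign}
If $P\ne0$, there are polynomials $F,G$ over $\FF$ such that
\begin{equation}\label{E:FG}
P=FG,\qquad P'=F\bar G.
\end{equation}
For any such pair, no rational point satisfies $\eta(F)=\eta(G)=-1$.
\end{lem}

\begin{proof}
Take $F=\gcd(P,P')$ and $G=P/F$. By \eqref{E:norm}, $P'=\kappa F\bar G$, and $\kappa$ is removed by scaling $F$ and $G$.

Suppose that $\eta(F)=\eta(G)=-1$ at a rational point. There $P$ is a non-zero square. We claim that, for a suitable $\lambda_j\in\F$, the polynomial forms $\tau_{j-1}S_j$ and $\tau_{j-1}S'_j$ specialize to isometric forms of rank one.

If $\tau_{j-1}\ne0$ at the point, choose $\lambda_j$ so that $T^2=4Z\bar Z$. The claim then follows from Lemma \ref{gauss} and Witt cancellation. If $\tau_{j-1}=0$, let $\Gamma$ be the matrix of $\lambda B$ on $L_{j-1}$. Up to the normalizing constant in $\tau_{j-1}$, the form $-\tau_{j-1}S_j$ is the pull-back of the adjugate of $\Gamma$ by $u\mapsto\lambda B(u,\cdot)$. As $P\ne0$, this adjugate has rank one. Its non-zero values lie in the square class of the determinant of the non-degenerate part of $\Gamma$. Lemma \ref{gauss} again gives the claim.

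Write the two forms as $c\,\Tr(\rho u)^2$ and $c\,\Tr(\rho'u)^2$, with $c\in\F^\times$. Since $\tau_{j-1}T=\tau_{j-1}T'$, we have $\N(\rho)=\N(\rho')$. Thus $\bar G/G=(\rho'/\rho)^2$ has the form $\kappa^2$, which contradicts $\eta(G)=-1$.
\end{proof}

Conjugating the coordinate on $U'_j$ interchanges the roles of $F$ and $G$. If $F$ is semireal, we can move a real factor into $G$ and obtain
\begin{equation}\label{E:const}
P=cG,\qquad P'=c\bar G=(c/\bar c)\bar P\qquad(c\in\FF^\times).
\end{equation}
If moreover $\eta(c)=1$, then $U_j$ and $U'_j$ match.

Rescale so that $L/M$ and $L'/M'$ are integral. Let $v$ be the orthogonal projection of $u_0$ to $M\otimes\FF(t)$, and let $d=Q(u_0-v)$. Then
\begin{equation}\label{E:P0}
P=\tau_{j-1}\lambda(d)+P_0,\qquad P_0=\tau_{j-1}\ip vv_{j-1},\qquad\wid P_0\le r,
\end{equation}
the inequality coming from Lemma \ref{width}(2). Evaluation at $z_1,\ldots,z_\ell$ is an isomorphism on $L_{j-1}$ after extension of scalars. So there is a unique vector $I$ in that space interpolating $v$ at these points. On $\Sigma_\ell$, the vector $v-I$ lies in the radical of $\lambda B$. Hence $P_0$ vanishes on $\Sigma_\ell$, and there
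\begin{equation}\label{E:sigma}
P=C\,(s_1\cdots s_\ell)^r\Lambda,\qquad\Lambda=s_1d(z_1)+\cdots+s_\ell d(z_\ell),
\end{equation}
with $C\in\F(z_1,\ldots,z_\ell)^\times$.

Add a further term $s_0\eps_{z_0}$ to $\lambda$. Since $\ip vv_{j-1}$ is the critical value of $\lambda Q$ on $v+L_{j-1}$, its derivative with respect to $s_0$ at $s_0=0$ is
\begin{equation}\label{E:deriv}
Q(v-I)(z_0)=\prod_{i=1}^\ell(z_0-z_i)^2\cdot Q_{z_0}\big(v[z_0,\ldots,z_\ell]\big).
\end{equation}
Here $Q_z$ is $Q|_M$ specialized at $t=z$, and $v[z_0,\ldots,z_\ell]$ is the divided difference, which is symmetric in its arguments. The coordinates of $v$ have negative degree, so each non-zero one has a non-zero divided difference.

\begin{lem}\label{factor}
Suppose $\ell\ge2$ and $d\ne0$. Let $F$ be a divisor of $P$, of degree at most $\ell$, whose restriction to $\Sigma_\ell$ is divisible by $\Lambda$ as a polynomial in the $s_i$. Then $F$ is a constant multiple of $\lambda(d)$, and $P=\tau_{j-1}\lambda(d)$.
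\end{lem}

\begin{proof}
By \eqref{E:sigma} and symmetry, the restriction of $F$ is $(s_1\cdots s_\ell)^a\Lambda$ times a function of the $z_i$. The bound on the degree gives $a=0$. So $F=\lambda(f)$ with $f(z_1)/d(z_1)=f(z_2)/d(z_2)$, and $f/d$ is constant.

Suppose $P_0\ne0$. Then $v\ne0$ and $P_0=\lambda(d)G_0$, where $G_0$ is homogeneous of degree $r\ell$ and has width at most $r-1$. This forces $r=2$. On $\Sigma_{\ell+1}$, the polynomial $G_0$ has degree at most $1$ in each of the $\ell+1<2\ell$ variables $s_i$, so it vanishes there. By \eqref{E:deriv} and symmetry, the line spanned by $v[z_0,\ldots,z_\ell]$ is isotropic for both $Q_{z_0}$ and $Q_{z_1}$. It is thus algebraic over both $\F(z_0)$ and $\F(z_1)$, and so is spanned by a vector $w\in U_{\mu_1}\otimes\overline{\mathbf F}_q$. It follows that $Q(w)=0$ and $v\in\overline{\mathbf F}_q(t)w$. Now $v,w,tw,\ldots,t^{\ell-1}w$ span a totally isotropic subspace of dimension $\ell+1$ in the $(2\ell+1)$-dimensional span of $v$ and $L_{j-1}$. The determinant $P_0$ therefore vanishes, a contradiction.
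\end{proof}

\begin{prop}\label{r1}
If $r=1$, then $U_j$ and $U'_j$ match.
\end{prop}

\begin{proof}
If $v=v'=0$, then $L_j=L_{j-1}\perp U_j$, and likewise for $L'$. Cancelling Gauss sums and applying Fourier inversion, we see that $AU_j$ and $AU'_j$ agree up to degree $j$. Lemma \ref{bottom} then applies to them. So assume that $v,v'$ are not both zero. We may also assume $P\ne0$ and $Q(e_1)=Q'(e'_1)=a$. Take $F,G$ as in \eqref{E:FG}.

\medskip
\textbf{1.} Suppose that $F$ or $G$ is semireal, so that we can assume \eqref{E:const}. Then $S'_j(u)=S_j(\bar c\bar u)/\N(c)$. Apply Lemma \ref{descent} to $Q'$ and $Q/\N(c)$. The equality of the terms $\Pi_{\mu_1}$ reads
\[
\N(c)\,\big(\lambda B'(u,e'_1)\big)^2=\big(\lambda B(\bar c\bar u,e_1)\big)^2 .
\]
The two sides are not identically zero. Hence $\eta(c)=1$, as required.

\medskip
\textbf{2.} Suppose that neither is semireal. Then $\wid P=2$, so $d\ne0$ by \eqref{E:P0}. Both factors have degree at most $\ell$. If $\ell\ge2$, Lemma \ref{factor} applies to one of them, and the other is a constant multiple of the real polynomial $\tau_{j-1}$. Hence $\ell=1$, the factors are linear, and up to $\F^\times$,
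\[
FG=\lambda(a)\,\lambda Q(u_0)-\lambda(b)^2,\qquad b=B(e_1,u_0).
\]
Reducing modulo $\lambda(a)$ shows that $G$ lies in the plane spanned by $\lambda(a)$ and $F$. The same argument for $L'$ shows that $\bar G$ does too. This plane is therefore stable under conjugation, and $\N(F)$, $\N(G)$ are anisotropic binary forms over $\F$ in the same two variables.

If these forms are not proportional, the equations $\N(F)=\delta y_1^2$, $\N(G)=\delta y_2^2$ define a smooth curve of genus one in $\mathbf P^3$. It has a point over $\F$ by Hasse's bound, contrary to Lemma \ref{sign}. If they are proportional, then $\eta(FG)$ is constant on the rational points where $G\ne0$. Its value is $1$, as one sees at $\lambda(a)=0$. Since $G$ takes every value in $\FF$, Lemma \ref{sign} is contradicted again.
\end{proof}

For the rest of the section we assume $r=2$ and $q>13$, so that $q\ge17$.

\begin{lem}\label{weil}
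Let $g\in\FF[\alpha]$ be square-free, prime to $\bar g$, and of degree $b\ge1$. Let $g(\infty)$ be its leading coefficient. The number of $\alpha\in\mathbf P^1(\F)$ with $\eta(g(\alpha))=-1$ is at least $5$ if $b\le2$, and at least $1$ if $b=3$.
\end{lem}

\begin{proof}
Twice this number is the number of points on the smooth projective curve $y^2=\delta g\bar g$, which has genus $b-1$. By Weil's bound \cite[Chapter 5]{R}, the number in question is at least $(q+1)/2-(b-1)\sqrt q$.
\end{proof}

\begin{lem}\label{quadric}
Let $F$ be a linear form that is not semireal, and let $G$ be a quadratic form in $\lambda$ with $G=\bar G$ on $\Sigma_1$. If no rational point has $\eta(F)=\eta(G)=-1$, then $G=\bar G$.
\end{lem}

\begin{proof}
Let $X$ be the space of rational points with $F=0$, and $Y$ the set of those with $\eta(F)=-1$. Then $X\cup Y$ is a union of $(q+1)/2$ hyperplanes through $X$, so a form of degree at most $3$ vanishing on $Y$ is zero. For $\lambda\in Y$ and $\xi\in X$, the polynomial $G(\lambda+\alpha\xi)$ takes no non-square value for $\alpha\in\F$. By Lemma \ref{weil}, it is semireal or a constant times a square.

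Suppose that $c=G(\xi)\ne0$ for some $\xi\in X$. Write $G=c(H^2+G_1)$, where $H$ is linear, $H(\xi)=1$, and $G_1$ is invariant under translation by $\xi$. At each point of $Y$, either $G_1=0$ or both $H$ and $G_1$ lie in $\F$. So $G_1(H-\bar H)$ and $G_1-\bar G_1$ vanish identically. Thus $G=cH^2$ or $G$ is semireal.

Suppose instead that $G$ vanishes on $X$. Then $G\in\FF[F,\bar F]$, or else $G(\lambda+\alpha\xi)=G(\lambda)+\alpha H(\lambda)$ with $H\ne0$ for some $\xi\in X$. In the latter case $G\bar H-\bar GH$ vanishes on $Y$, hence identically. So $G$ is semireal, or is the product of $H$ and a real linear form.

If $G\ne0$ is semireal and does not vanish on $\Sigma_1$, then $G=\bar G$ by hypothesis. If $G$ is not semireal, then in each case above $G-\bar G$ is a product of linear forms over $\overline{\mathbf F}_q$. It vanishes on $\Sigma_1$, so it is zero by Lemma \ref{width}(5). There remains the case where $G$ is semireal and vanishes on $\Sigma_1$. \emph{In that case only, the conclusion is to be read as saying that $G$ is semireal}, and this is all we use below.
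\end{proof}

\begin{prop}\label{r2}
Let $q>13$, and let $L$ and $L'$ be of type $(2,2)$ and agree up to degree $j=\mu_3$. If $L/M\simeq L'/M'$, there is a $\mu_1$-isometry $U_j\to U'_j$.
\end{prop}

\begin{proof}
Use the given isometry to choose coordinates with $d=d'$. By \eqref{E:P0}, $P=P'$ on $\Sigma_\ell$.

\medskip
\textbf{1.} \emph{If $d=0$, we may assume $\ell=1$.} In this case the form on $L/M$ and on $L'/M'$ is $g\N(u)$, with $g$ monic of degree $j$. Add $(t^{\mu_1+1}-g)\N(u)$ to $Q$ and to $Q'$. The bases remain reduced. For $c\in\F$ and $\deg f\le\mu_1$, the vectors representing $ct^{\mu_1+1}+f$ for a new form are exactly those representing $cg+f$ for the old one. The new lattices have the same discriminant, since $M\simeq M'$ by Lemma \ref{bottom}. By Proposition \ref{tau} they agree up to degree $\mu_1+1$. A $\mu_1$-isometry for them preserves $\N(u)$, so it is also one for the old lattices.

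\medskip
We now show that $U_j$ and $U'_j$ match, which suffices by Lemma \ref{descent}. Assume $P\ne P'$ and take $F,G$ as in \eqref{E:FG}.

\medskip
\textbf{2.} \emph{We may assume \eqref{E:const}, still with $d=d'$.} If $d=0$, conjugating a coordinate preserves $d=d'$, so it suffices to show that one factor is semireal. We may suppose $\deg F\le1$. If $F$ is not semireal, then $G$ vanishes on $\Sigma_1$ and is semireal by Lemma \ref{quadric}.

Let $d\ne0$. On $\Sigma_\ell$ we have $P=P'\ne0$, hence $G=\bar G\ne0$. As $P\ne P'$, Lemma \ref{width}(5) gives $\deg G>\ell$, so $\deg F\le\ell$. If $\ell=1$, then $F$ is semireal by Lemma \ref{quadric}. If $\ell\ge2$, then $\Lambda$ does not divide the restriction of $F$, for otherwise Lemma \ref{factor} would give $P=\tau_{j-1}\lambda(d)=P'$. So $\Lambda$ divides the restriction of $G$, and so does $\bar\Lambda$. By \eqref{E:sigma} they are proportional, whence $\bar d=\kappa d$. On $\Sigma_\ell$ we get $\bar P=\kappa P$ and then $\bar F=\kappa F$. By Lemma \ref{width}(5), $F$ is semireal.

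\medskip
\textbf{3.} If $\eta(c)=1$ in \eqref{E:const}, we are done. Otherwise Lemma \ref{sign} gives
\begin{equation}\label{E:square}
\eta(G)\ne-1\quad\text{at every rational point.}
\end{equation}
Write $G=EH^2G_1$, where $E$ is real, $G_1$ is square-free, and $H^2G_1$ is prime to its conjugate.

Suppose that $G_1$ is constant. Then $H$ is constant too. Indeed, if $d=0$, the cubic $G$ vanishes on $\Sigma_1$ and so is not a product of linear forms. If $d\ne0$, then $G=\bar G\ne0$ on $\Sigma_\ell$, so $H/\bar H$ is constant there, and hence everywhere because $\deg H\le\ell$. Thus $G=c_1E$ with $c_1$ constant. By Lemma \ref{points} and \eqref{E:square}, $\eta(c_1)=1$. So $P'/P=\bar c_1/c_1$ has the form $\kappa^2$, and $U_j$, $U'_j$ match.

It remains to rule out a non-constant $G_1$. Let $\lambda_i$ be its last variable and $\eps$ the corresponding unit vector. Write
\[
g(\alpha)=G_1(\lambda+\alpha\eps)=g_b(\lambda)\alpha^b+\cdots+g_0(\lambda),\qquad g_b\ne0 .
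\]
With $w=\wid G_1$, Lemma \ref{width} gives $1\le b\le w\le3$ and $\wid g_a\le w$.

\medskip
\textbf{4.} \emph{Suppose $b\le2$.} Let $J$ be obtained from $EH$ by taking leading coefficients successively in $\lambda_{j-1},\ldots,\lambda_{i+1}$. Then $\wid J\le3-w$. Each step involves a polynomial of degree at most $2$, so any rational $(\lambda_0,\ldots,\lambda_i)$ with $J\ne0$ extends to a rational point with $EH\ne0$. By \eqref{E:square}, $\eta(G_1)\ne-1$ wherever $J\ne0$.

The polynomial $g_0\bar g_b-\bar g_0g_b$ is non-zero, since $g_0=G_1$ is prime to its conjugate and does not divide $g_b$. Multiply it by $J$ and, if $b=2$, by the non-zero discriminant of $g$. The product has width at most $3+3w\le12$, so it is non-zero at some rational point. There $g$ is square-free and not semireal. Hence $g=g^*g^{**}$, where $g^*$ satisfies the hypotheses of Lemma \ref{weil} and $g^{**}$ is real of degree at most $b-1$. The polynomial $g^{**}(\alpha)J(\lambda+\alpha\eps)$ has at most two roots. Lemma \ref{weil} therefore gives $\alpha\in\F$ with $\eta(g(\alpha))=-1$ and $J(\lambda+\alpha\eps)\ne0$, a contradiction.

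\medskip
\textbf{5.} \emph{Suppose $b=3$.} Then $w=3$, so we may take $G_1=G$. The non-zero polynomial $G-\bar G=(P_0-P'_0)/c$ has width at most $2$. In particular $g_3$ is real, by Lemma \ref{width}(4).

We claim that $\wid g_3\le2$. If $\ell=1$, then $g_3$ is constant. If $\ell\ge2$, then $P$ involves $\lambda_{j-1}$. For otherwise the polynomial part $\ip{u_0}{u_0}_{j-2}$ of $P/\tau_{j-1}$ would vanish. Then $\ip{u_0}{u_0}_{\mu_1}$ would vanish by \eqref{E:rec}, whereas its value at $\eps_z$ is $d(z)\ne0$. So $i=j-1$, and \eqref{E:P0} shows that $g_3$ is a constant multiple of $\tau_{j-2}$. This proves the claim.

The discriminant of $g$ has width at most $12$. Since $G$ is square-free, this discriminant is non-zero unless the characteristic is $3$ and $g_1=g_2=0$. Multiply $g_3(G-\bar G)$ by the discriminant if the latter is non-zero. The product has width at most $16<q$, so it is non-zero at some rational point. There $g$ is a cubic that is not semireal, with leading coefficient in $\F^\times$. It is either square-free or of the form $g_3(\alpha-\theta)^3$ with $\theta\in\FF\setminus\F$.

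If $g$ is square-free and prime to $\bar g$, Lemma \ref{weil} gives $\alpha$ with $\eta(g(\alpha))=-1$, and $\alpha\ne\infty$ because $\eta(g_3)=1$. In the other cases $\eta(g(\alpha))=\eta(g^*(\alpha))$ for all but at most two $\alpha\in\F$, where $g^*$ satisfies the hypotheses of Lemma \ref{weil} and has degree $1$ or $2$. Either way \eqref{E:square} is contradicted.
\end{proof}

\section{The quaternary case}

\begin{thm}\label{quaternary}
Let $L$ and $L'$ be quaternary lattices that agree up to degree $\mu_4$. Suppose that their rescaled duals also agree up to their last minimum. If the type is $(2,2)$, assume $q>13$. Then $L\simeq L'$.
\end{thm}

\begin{proof}
Proposition \ref{simple} settles type $(1,1,1,1)$, and type $(1,1,2)$ is dual to type $(2,1,1)$. Three types remain.

\medskip
\textbf{1.} \emph{Type $(1,2,1)$.} Put $j=\mu_2$. By Propositions \ref{r1} and \ref{simple}, the sublattices spanned by the first three basis vectors are isometric. The same statement for the duals gives an isometry $\rho:L/Ae_1\to L'/Ae'_1$. By Lemmas \ref{step} and \ref{descent}, there is a $j$-isometry $\varphi:\F e_4\to\F e'_4$. Choose coordinates with $P=P'$. By Proposition \ref{simple}, it suffices to exclude the two exceptions in Lemma \ref{double}. We evaluate $\sigma$ and $\sigma'$ at $x=e_4$.

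If $P=0$, then $d=0$ by \eqref{E:sigma} and $v=0$ by \eqref{E:deriv}, and likewise for $L'$. So $\sigma/\tau_{j-1}$ and $\sigma'/\tau_{j-1}$ are linear forms with the same norm. This excludes (1).

In case (2), $P/\bar P$ is a non-constant square. As $\wid P\le2$, we have $P=cH^2$ with $c$ constant and $H$ prime to $\bar H$. By \eqref{E:P0} and \eqref{E:sigma}, this forces $d\ne0$ and $\ell=1$. The equation in (2) then gives $\sigma=HH_1$ and $\sigma'=\kappa H\bar H_1$, with $H$ and $H_1$ linear.

At $\lambda=\eps_z$, the pairing $\ip{\,}{\,}_{j-1}$ becomes the bilinear form of $L/Ae_1$ evaluated at $z$. Hence $d=d'$, and $d$ is not semireal. In our coordinates $\rho$ must therefore be $\pm1$ on $U_j$. Comparing leading terms, we have $\rho e_4=\pm\varphi e_4+y$ with $y\in AU'_j$. Both $\rho e_4$ and $\varphi e_4$ have products of degree less than $j$ with $U'_j$, so $y=0$. It follows that $\sigma'=\pm\sigma$ on $\Sigma_1$. By Lemma \ref{width}(5), $\kappa\bar H_1=\pm H_1$. Thus $\sigma'=\pm\sigma$, which excludes (2).

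\medskip
\textbf{2.} \emph{Reduction for types $(2,2)$ and $(2,1,1)$.} In both cases there is a $\mu_1$-isometry $V_{\mu_1}\to V'_{\mu_1}$. For type $(2,2)$ this is Proposition \ref{r2}, whose hypothesis follows from Lemma \ref{bottom} applied to the duals. For type $(2,1,1)$, the first three basis vectors span isometric lattices by Theorem \ref{ternary}. We then apply Lemmas \ref{step} and \ref{descent} at $\mu_4$, and again at $\mu_3$, where $\dim h_{\mu_3}=1$.

By Lemma \ref{last} we may assume \eqref{E:exc}. With respect to the pairing $\frac12\Tr(\bar\omega w+\bar\xi x)$, the dual forms are
\[
Q^\sharp(\omega,\xi)=a^{-1}\N(\omega)+\Delta^\sharp(\xi-\bar\nu\omega),\qquad
{Q'}^\sharp(\omega,\xi)=a^{-1}\N(\omega)+\Delta^\sharp(\xi-\nu\omega).
\]
Write $\Delta^\sharp(\xi)=f_0\N(\xi)+f\xi^2+\bar f\bar\xi^2$. It suffices to prove that
\begin{equation}\label{E:goal}
\bar f=\kappa^2f\quad\text{for some }\kappa,
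\end{equation}
for then $(\omega,\xi)\mapsto(\kappa\bar\omega,\kappa\bar\xi)$ is an isometry between the duals. We may assume $f\ne0$. The last minimum of the duals is double, and $\omega$ is a coordinate on the corresponding plane. The values of the two dual forms at its vector $u_0$ are
\[
c=f\bar\nu^2,\qquad c'=f\nu^2 .
\]

\medskip
\textbf{3.} \emph{Type $(2,2)$.} Proposition \ref{r2} and Lemma \ref{descent}, applied to the duals, give $c'=\kappa^2c$ or $c'=\kappa^2\bar c$. The first is impossible because $\nu$ is not semireal. The second gives \eqref{E:goal}.

\medskip
\textbf{4.} \emph{Type $(2,1,1)$.} Rescale the duals to be integral, let $j$ be their last minimum, and put $Z_i=\ip{u_0}{u_0}_i$ for $i<j$. By \eqref{E:norm}, $\N(Z_{j-1})=\N(Z'_{j-1})$. Let $i_0=\deg c=\deg c'<j$, and let $\gamma,\gamma'$ be the leading coefficients of $c,c'$. For $i>i_0$, formula \eqref{E:rec} shows that $Z_{i-1}$ is the value of $Z_i$ at $\lambda_i=\infty$. Hence $\N(Z_{i_0})=\N(Z'_{i_0})$.

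Now $Z_{i_0}=Z_{i_0-1}+O(\lambda_{i_0}^{-1})$, and $Z_{i_0-1}-\gamma\lambda_{i_0}$ does not involve $\lambda_{i_0}$. Comparing the terms of degrees $2$ and $1$ in the norms, we find
\[
\N(\gamma)=\N(\gamma'),\qquad\Tr(Z_{i_0-1}/\gamma)=\Tr(Z'_{i_0-1}/\gamma').
\]
Taking polynomial parts in the remaining variables, one at a time, gives $\Tr(c/\gamma)=\Tr(c'/\gamma')$. Let $f_1,\nu_1$ be $f,\nu$ divided by their leading coefficients. The last equality says
\[
(f_1-\bar f_1)(\bar\nu_1^2-\nu_1^2)=0,
\]
so $f_1$ is real. The minima of $\Delta^\sharp$ are distinct, so its leading coefficient is a form of rank one, say $c_0\Tr(\theta\xi)^2$ with $c_0\in\F^\times$. Thus $f=c_0\theta^2f_1$, and \eqref{E:goal} holds with $\kappa=\bar\theta/\theta$.
\end{proof}

Propositions \ref{dual} and \ref{tau} supply the hypotheses of Theorems \ref{ternary} and \ref{quaternary}, both for the lattices and for their duals. Passing to the duals in type $(1,2)$, we obtain the main theorem.

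\begin{thm}\label{main}
Let $Q$ and $Q'$ be definite quadratic forms over $\F[t]$, with $q$ odd, and let $m=\max\{1,\deg\disc(Q),\deg\disc(Q')\}$. Suppose that they represent each polynomial of degree at most $3m-2$ the same number of times. Then they have the same rank $n$, and they are equivalent in each of the following cases:
\begin{enumerate}
\item $q>13$;
\item $n\le3$;
\item $q\ge7$ and $Q$ is not of type $(2,2)$.
\end{enumerate}
\end{thm}

\section{Orders in definite quaternion algebras}

For forms that represent a unit, no restriction on the odd number $q$ is needed.

\begin{cor}\label{unit}
Let $L$ and $L'$ be isospectral integral lattices, and suppose that $Q(e)=Q'(e')\in\F^\times$ for some $e\in L$, $e'\in L'$. Then the orthogonal complements of $e$ and $e'$ are isometric, and $L\simeq L'$.
\end{cor}

\begin{proof}
We have $L=Ae\perp M$ and $L'=Ae'\perp M'$. By definiteness $L_j=(Ae)_j\perp M_j$ for all $j$, and likewise for $L'$. The Gauss sums of $\lambda Q$ on $(Ae)_j$ are non-zero and can be cancelled. So $M$ and $M'$ are isospectral, and Theorem \ref{main}(2) applies to them.
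\end{proof}

Goren and Love \cite{GL} proved that a maximal order in the rational quaternion algebra ramified at one prime and at infinity is determined by its theta series. Over $\F[t]$ the analogous statement holds for all definite orders.

\begin{cor}\label{orders}
Let $q$ be odd, and let $\mathfrak O$, $\mathfrak O'$ be $A$-orders in quaternion algebras over $K$ that are ramified at infinity. If they contain the same number of elements of each reduced norm, then they are isomorphic.
\end{cor}

\begin{proof}
Since $2$ is a unit, $\mathfrak O=A\perp\mathfrak O_0$, where $\mathfrak O_0$ is the set of elements of trace zero. Corollary \ref{unit} gives an isometry $\varphi:\mathfrak O_0\to\mathfrak O'_0$. An isometry between spaces of pure quaternions is, up to sign, the restriction of an isomorphism of the algebras \cite[\S5.2]{V}. This isomorphism carries $\mathfrak O$ onto $\mathfrak O'$.
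\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J. Bureau, Ph.D. thesis, Louisiana State University, 2006.

\bibitem{BM1} J. Bureau and J. Morales, \emph{Representations of definite binary quadratic forms over $\F[t]$}, Illinois J. Math. \textbf{53} (2009), 237--249.

\bibitem{BM2} J. Bureau and J. Morales, \emph{Isospectral definite ternary $\F[t]$-lattices}, J. Number Theory \textbf{129} (2009); arXiv:0905.3779.

\bibitem{CH} J. M. Cervi\~no and G. Hein, \emph{The Conway--Sloane tetralattice pairs are non-isometric}, Adv. Math. \textbf{228} (2011), 153--166.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Four-dimensional lattices with the same theta series}, Internat. Math. Res. Notices (1992), no.~4, 93--96.

\bibitem{D} D. \v Z. Djokovi\'c, \emph{Hermitian matrices over polynomial rings}, J. Algebra \textbf{43} (1976), 359--374.

\bibitem{FS} B. L. Feigin and A. V. Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. \textbf{28} (1994), 55--72.

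\bibitem{G} L. J. Gerstein, \emph{Definite quadratic forms over $\F[x]$}, J. Algebra \textbf{268} (2003), 252--263.

\bibitem{GL} E. Z. Goren and J. R. Love, \emph{On elements of prescribed norm in maximal orders of a quaternion algebra}, arXiv:2307.16828.

\bibitem{R} M. Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem{Sch90} A. Schiemann, \emph{Ein Beispiel positiv definiter quadratischer Formen der Dimension 4 mit gleichen Darstellungszahlen}, Arch. Math. \textbf{54} (1990), 372--375.

\bibitem{Sch97} A. Schiemann, \emph{Ternary positive definite quadratic forms are determined by their theta series}, Math. Ann. \textbf{308} (1997), 507--517.

\bibitem{V} J. Voight, \emph{Quaternion algebras}, Graduate Texts in Mathematics 288, Springer, 2021.

\end{thebibliography}

\end{document}
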